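\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\setminus}{\smallsetminus}

\title[Transversal matroids of rank three]{The Half-Plane Property for Transversal Matroids of Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $\HH$ be the open upper half-plane. A matroid $M$ on a set $E$ has the \emph{half-plane property} if its basis polynomial
\[ f_M(x)=\sum_{B \text{ a basis}}\ \prod_{e\in B}x_e \]
has no zero in $\HH^E$. Choe, Oxley, Sokal and Wagner \cite[Section 13]{COSW} conjectured that all transversal matroids of rank three have this property. In this article we disprove their conjecture. We also determine exactly which of these matroids have the property however many free points are added to them.

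We begin with the history of the question, and then state our results.

\subsection{Background and motivation}
The half-plane property for matroids was introduced in \cite{COSW}, where it is shown to be closed under minors and to hold for regular matroids, uniform matroids and matroids of rank at most two. The same paper deduces it from the Heilmann--Lieb theorem for a special class of transversal matroids, called nice, and asks about transversal matroids in general.

Choe and Wagner \cite{CW} found a transversal matroid of rank four which fails the weaker Rayleigh property. No such obstruction exists in rank three, since Wagner \cite{Wagner} proved that every matroid of that rank is Rayleigh. In the positive direction, Wagner and Wei \cite{WW} used sums of squares to prove the half-plane property for several small matroids, among them the rank three whirl and its free extension by one point. Kummer and Sert \cite{KS} settled all matroids with at most eight elements.

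\subsection{Summary and outline}
For $n\ge 3$ and $m\ge 1$, let $M_{n,m}$ be the rank three matroid consisting of $n$ collinear points and $m$ further points in general position.

\begin{theorem}\label{thm:line}
The matroid $M_{n,m}$ is transversal. It has the half-plane property if and only if
\[ (n-4)(m-5)\le 12. \]
In particular, $M_{8,9}$ is a transversal matroid of rank three on $17$ elements without the half-plane property.
\end{theorem}

The proof is a short calculation. Most of our work goes into finding out how much of the conjecture survives. Loops and parallel elements do not affect the half-plane property, so we consider only simple matroids. By a \emph{line} we always mean a rank two flat with at least three points, and we call a point \emph{free} if it lies on no line. A \emph{triangle} consists of three lines which meet pairwise in three distinct points.

\begin{theorem}\label{thm:main}
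For a simple transversal matroid $M$ of rank three, the following are equivalent.
\begin{enumerate}
\item For every $m\ge 0$, the matroid obtained by adding $m$ free points to $M$ has the half-plane property.
\item Every line of $M$ has at most four points, and no triangle of $M$ includes two four-point lines.
\end{enumerate}
Moreover, there is a constant $m_0$ such that whenever $M$ has at least $m_0$ free points, $M$ has the half-plane property if and only if \textup{(2)} holds.
\end{theorem}

Thus the conjecture is true when all lines have three points, and it fails once four-point lines are allowed.

In Section~\ref{sec:setup} we attach a cubic form to any configuration of points and lines, and show that condition (1) amounts to a bound for this form on the unit sphere. That section does not assume transversality. In Section~\ref{sec:transversal} we decide when the bound holds for a transversal matroid, which proves Theorem~\ref{thm:main}. Theorem~\ref{thm:line} is proved in Section~\ref{sec:line}. We do not obtain a classification of the matroids with few free points, and we end in Section~\ref{sec:questions} with two questions about them.

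\section{Configurations and cubic forms}\label{sec:setup}

A \emph{configuration} $\Lambda=(E,\cL)$ consists of a finite set $E$ and a family $\cL$ of subsets of $E$, called lines, such that
\begin{itemize}
\item each line has at least three points, and
\item two distinct lines have at most one point in common.
\end{itemize}
For $S\subset E$, the \emph{restriction} of $\Lambda$ to $S$ has as its lines those sets $L\cap S$, $L\in\cL$, with at least three points.

Add to $E$ a set of $m$ points lying on no line. The triples not contained in a line, provided there is at least one, are the bases of a simple matroid of rank three, which we denote by $M(\Lambda,m)$. Every simple matroid of rank three is of the form $M(\Lambda,0)$.

Write $e_3(x_S)$ for the third elementary symmetric polynomial in the variables indexed by $S$, and $\|x\|$ for the Euclidean norm on $\R^E$.

\begin{definition}
The \emph{cubic form} of $\Lambda$ is
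\[ F_\Lambda(x)=\sum_{e\in E}x_e^3-3\sum_{L\in\cL}e_3(x_L). \]
We call $\Lambda$ \emph{admissible} if $|F_\Lambda(x)|\le \|x\|^3$ for all $x\in\R^E$.
\end{definition}

Setting variables equal to zero shows that a restriction of an admissible configuration is admissible. Admissible configurations can also be glued.

\begin{lemma}\label{lem:glue}
Let $\Lambda_1=(E_1,\cL_1)$ and $\Lambda_2=(E_2,\cL_2)$ be admissible, with $|E_1\cap E_2|\le 1$. Then $\Lambda=(E_1\cup E_2,\cL_1\cup\cL_2)$ is admissible. In particular, adding free points preserves admissibility.
\end{lemma}

\begin{proof}
If $E_1$ and $E_2$ are disjoint, then $F_\Lambda=F_{\Lambda_1}+F_{\Lambda_2}$, and we use the inequality $a^3+b^3\le (a^2+b^2)^{3/2}$. As a single point is admissible, this also gives the last statement.

Suppose there is a common point. Let $p$ be its coordinate and let $y_i$ be the vector of the remaining coordinates of $E_i$. Then
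\[ F_{\Lambda_i}(p,y_i)=p^3+p\,Q_i(y_i)+C_i(y_i) \]
with $Q_i$ quadratic and $C_i$ cubic, and $F_\Lambda=F_{\Lambda_1}+F_{\Lambda_2}-p^3$. We may assume that neither $y_1$ nor $y_2$ is zero. Put
\[ \lambda_i=\frac{\|y_i\|^2}{\|y_1\|^2+\|y_2\|^2},\qquad \hat y_i=\frac{y_i}{\sqrt{\lambda_i}}. \]
Since $\lambda_1+\lambda_2=1$, we have
\begin{align*}
F_\Lambda(p,y_1,y_2)
&=\sum_{i=1}^2\lambda_i\Big(p^3+p\,Q_i(\hat y_i)+\sqrt{\lambda_i}\,C_i(\hat y_i)\Big)\\
&=\sum_{i=1}^2\ \sum_{\pm}\lambda_i\,\frac{1\pm\sqrt{\lambda_i}}{2}\,F_{\Lambda_i}(p,\pm\hat y_i).
\end{align*}
The last expression is a convex combination, and each of the four vectors $(p,\pm\hat y_i)$ has the same norm as $(p,y_1,y_2)$. The bound follows.
\end{proof}

To relate $F_\Lambda$ to the basis polynomial, we introduce one more variable and set
\[ G_\Lambda(t,x)=t^3-3t\sum_{e\in E}x_e^2+2F_\Lambda(x). \]
For real $x$, the discriminant of this polynomial in $t$ is $108\big(\|x\|^6-F_\Lambda(x)^2\big)$. So $\Lambda$ is admissible exactly when $G_\Lambda(t,x)$ has only real roots for every real $x$. Saunderson \cite{Saunderson} used cubics of this shape to show that testing hyperbolicity is hard.

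A collinear triple lies on a unique line, so the basis polynomial of $M(\Lambda,0)$ is $e_3(x_E)-\sum_L e_3(x_L)$. Newton's identity for $e_3$ now gives
\begin{equation}\label{eq:newton}
6f_{M(\Lambda,0)}(x)=G_\Lambda\Big(\sum_{e\in E}x_e,\ x\Big).
\end{equation}

We will need the following theorem of G\aa rding.

\begin{lemma}[\cite{Garding}]\label{lem:garding}
Let $G$ be a homogeneous polynomial on a real vector space $V$ of finite dimension, and let $v_0\in V$. Suppose that $G(v_0)>0$ and that $\tau\mapsto G(v+\tau v_0)$ has only real roots for every $v\in V$. Let $K$ be the set of $v$ for which all of these roots are negative. Then $K$ is a convex cone, and $G(w+iv)\ne 0$ for all $w\in V$ and $v\in K$.
\end{lemma}

\begin{theorem}\label{thm:criterion}
A configuration $\Lambda$ is admissible if and only if all of the matroids $M(\Lambda,m)$ have the half-plane property.
\end{theorem}

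\begin{proof}
Suppose that $\Lambda$ is admissible. By Lemma~\ref{lem:glue} we may absorb the free points into $\Lambda$ and assume that $m=0$. Apply Lemma~\ref{lem:garding} to $G_\Lambda$ on $\R\times\R^E$, with $v_0=(1,0)$.

Let $\delta_e$ be the coordinate vector of a point $e$. Then
\[ G_\Lambda(t,\delta_e)=t^3-3t+2=(t-1)^2(t+2), \]
so $(1+c,\delta_e)\in K$ for every $c>0$. Take $y\in\R^E$ with positive entries, and put $v=(\sum_e y_e,\,y)$. Because $K$ is a convex cone, $v+cv_0\in K$ for every $c>0$. Hence $G_\Lambda(v+\tau v_0)$ has no positive root. Zero is not a root either, since $G_\Lambda(v)=6f_{M(\Lambda,0)}(y)>0$. Thus $v\in K$. By Lemma~\ref{lem:garding} and \eqref{eq:newton}, the basis polynomial does not vanish at any point with imaginary part $y$.

Conversely, suppose that every $M(\Lambda,m)$ has the half-plane property. Fix $x\in\R^E$ and let $s=\sum_e x_e$. For large $m$, let $g_m(t)$ be the value of $6f_{M(\Lambda,m)}$ when each $e\in E$ is given the value $x_e+i/m$ and each of the $m$ new points is given the value $(t-s)/m$. Then $g_m$ has no zero in $\HH$. As $m\to\infty$, the sum of all the values tends to $t$, while the sums of the squares and of the cubes of the $m$ new values tend to zero. Applying \eqref{eq:newton} to the enlarged configuration, we see that $g_m(t)$ converges coefficientwise to $G_\Lambda(t,x)$. By Hurwitz's theorem this monic real polynomial has no zero in $\HH$, so its roots are real. Therefore $\Lambda$ is admissible.
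\end{proof}

We call $\Lambda$ a \emph{forest} if the bipartite incidence graph of its points and lines has no cycle.

\begin{corollary}\label{cor:forest}
Every line of an admissible configuration has at most four points. A forest whose lines have at most four points is admissible.
\end{corollary}

\begin{proof}
First let $\Lambda$ be a single line with $n$ points. For a unit vector $x$ with coordinate sum $s$, Newton's identity gives $F_\Lambda(x)=(3s-s^3)/2$. The possible values of $s$ fill the interval $[-\sqrt n,\sqrt n]$, and $|3s-s^3|\le 2$ if and only if $|s|\le 2$. So $\Lambda$ is admissible if and only if $n\le 4$. The first statement follows by restriction.

The lines of a forest can be ordered so that each meets the union of its predecessors in at most one point. The second statement now follows from Lemma~\ref{lem:glue}.
\end{proof}

\section{Admissibility for transversal matroids}\label{sec:transversal}

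\subsection{Transversal matroids: notation and background}
A matroid on $E$ is \emph{transversal} if its independent sets are the partial transversals of a family of subsets of $E$. The family can be chosen to have as many members as the rank of the matroid; see \cite{Oxley}. The next lemma is the rank three case of Brylawski's geometric description of these matroids \cite{Brylawski}.

\begin{lemma}\label{lem:transversal}
A simple matroid of rank three is transversal if and only if it has at most three lines and no point lies on three lines.
\end{lemma}

\begin{proof}
Let $L_1,L_2,L_3\subset E$, and consider the transversal matroid of the sets $E\setminus L_i$. It is simple exactly when $L_1\cap L_2\cap L_3$ is empty and $|L_i\cap L_j|\le 1$ for $i\ne j$. In that case Hall's theorem shows that a triple is dependent if and only if it is contained in some $L_i$. So the lines are those $L_i$ with at least three points. This proves necessity. For sufficiency, take the $L_i$ to be the given lines, together with empty sets if there are fewer than three.
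\end{proof}

In particular, adding free points to such a matroid keeps it transversal.

Let $\Delta(n_1,n_2,n_3)$ be the configuration formed by a triangle whose lines have $n_1$, $n_2$ and $n_3$ points. By Lemma~\ref{lem:transversal}, the configuration of a simple transversal matroid of rank three is either a forest or some $\Delta(n_1,n_2,n_3)$ with free points added. It remains to study the triangles.

\subsection{The triangle $\Delta(3,4,4)$}

\begin{proposition}\label{prop:344}
The configuration $\Delta(3,4,4)$ is not admissible.
\end{proposition}

\begin{proof}
Give the value $4$ to the common point of the two four-point lines, and the value $3$ to the other six points of these lines. Give the value $1$ to the remaining point. Then $\|x\|^2=71$ and $\sum_e x_e^3=227$. Since $e_3(4,3,3,3)=135$ and $e_3(3,3,1)=9$, the cubic form takes the value
\[ 227-3(135+135+9)=-610. \]
But $610^2=372100$ is larger than $71^3=357911$.
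\end{proof}

\subsection{The triangle $\Delta(3,3,4)$}

\begin{proposition}\label{prop:334}
The configuration $\Delta(3,3,4)$ is admissible.
\end{proposition}

\begin{proof}
Let $F$ be its cubic form. We name the seven coordinates so that the lines are
\[ \{p_1,r,y_1\},\qquad \{p_2,r,y_2\},\qquad \{p_1,p_2,z,z'\}. \]
Suppose that the proposition is false. As $F$ is odd, its maximum $\lambda$ on the unit sphere is greater than $1$. At a maximizing point $x_0$ we have $\nabla F(x_0)=3\lambda x_0$. The vector $x=x_0/\lambda$ therefore satisfies
\[ \nabla F(x)=3x,\qquad \|x\|<1,\qquad F(x)>\|x\|^3. \]
Deleting any one of the points $r,p_1,p_2,y_1,y_2$ leaves a forest. By Corollary~\ref{cor:forest}, these five coordinates of $x$ are nonzero.

The equation $\nabla F(x)=3x$ says that
\begin{align}
y_i^2-y_i&=p_ir,\label{eq:y}\\
r^2-r&=p_1y_1+p_2y_2,\label{eq:r}\\
p_i^2-p_i&=ry_i+p_j(z+z')+zz',\label{eq:p}\\
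z^2-z&=p_1p_2+z'(p_1+p_2),\label{eq:z}
\end{align}
where $\{i,j\}=\{1,2\}$, and that \eqref{eq:z} also holds with $z$ and $z'$ interchanged. Put $\epsilon=1-p_1-p_2-z-z'$. Subtracting \eqref{eq:z} from \eqref{eq:p} gives
\begin{equation}\label{eq:eps}
\epsilon(z-p_i)=ry_i,
\end{equation}
so $\epsilon\ne 0$. The difference of the two versions of \eqref{eq:z} gives $\epsilon(z-z')=0$. Hence $z=z'$.

We now treat separately the cases $y_1\ne y_2$ and $y_1=y_2$.

Suppose first that $y_1\ne y_2$. Let $\sigma=y_1+y_2$ and $N=y_1^2+y_2^2$. Taking differences in \eqref{eq:y} and in \eqref{eq:eps}, we obtain
\[ r(p_2-p_1)=(1-\sigma)(y_1-y_2),\qquad \epsilon(p_2-p_1)=r(y_1-y_2), \]
and so
\begin{equation}\label{eq:asym}
\epsilon(1-\sigma)=r^2.
\end{equation}
Together with \eqref{eq:y} and \eqref{eq:eps}, this yields
\[ rz=rp_1+(1-\sigma)y_1=-y_1y_2. \]
Equation \eqref{eq:y} also gives $r(p_1+p_2)=N-\sigma$ and $r^2p_1p_2=y_1y_2(1-\sigma+y_1y_2)$. After multiplication by $r^2/(y_1y_2)$, equation \eqref{eq:z} therefore reads
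\[ y_1y_2+r+N-\sigma=1-\sigma+y_1y_2, \]
that is, $r=1-N$.

We compute $3N\sigma-\sigma^3=2(y_1^3+y_2^3)$ in two ways. Multiplying \eqref{eq:r} by $r$ and using \eqref{eq:y}, we find $y_1^3+y_2^3=N(1-r^2)$, so
\[ 3N\sigma-\sigma^3=4N^2-2N^3. \]
On the other hand,
\[ r\epsilon=r-(N-\sigma)+2y_1y_2=1-3N+\sigma+\sigma^2. \]
Thus \eqref{eq:asym} becomes $(1-\sigma)(1-3N+\sigma+\sigma^2)=(1-N)^3$, which simplifies to
\[ 3N\sigma-\sigma^3=3N^2-N^3. \]
Comparing the two expressions gives $N^2(1-N)=0$. This is impossible, because $N>0$ and $1-N=r\ne 0$.

Now suppose that $y_1=y_2=y$. By \eqref{eq:y}, the coordinates $p_1$ and $p_2$ have a common value $p$. Put $u=-y/r\neq 0$ and $D=1+2u^3$. Equations \eqref{eq:y} and \eqref{eq:r} become $p=u(1+ur)$ and $r=1-2up$, whence $Dr=1-2u^2$. The polynomials $1+2u^3$ and $1-2u^2$ have no common root, so $D\ne 0$. We can therefore write
\[ r=\frac{1-2u^2}{D},\qquad y=-\frac{u(1-2u^2)}{D},\qquad p=\frac{u(1+u)}{D},\qquad z=\frac{u^2\theta}{D} \]
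for some real number $\theta$. Equation \eqref{eq:p} now says that $p^2-p=ry+2pz+z^2$. Substituting and multiplying by $D^2/u^3$, we get
\begin{equation}\label{eq:theta}
u(\theta+1)^2+2(\theta+1)=2u^2.
\end{equation}
Next, $\|x\|^2=2p^2+2z^2+r^2+2y^2$, so
\begin{align*}
D^2\big(\|x\|^2-1\big)
&=2u^2(1+u)^2+2u^4\theta^2+(1+2u^2)(1-2u^2)^2-(1+2u^3)^2\\
&=2u^4\big(\theta^2-1+2u^2\big).
\end{align*}
Since $\|x\|<1$, we have $\theta^2-1+2u^2<0$, and in particular $|u|<1$. But by \eqref{eq:theta},
\[ \theta^2-1+2u^2=(1+u)(\theta+1)^2\ge 0. \]
This contradiction finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Write $M=M(\Lambda,0)$. By Theorem~\ref{thm:criterion}, condition (1) holds if and only if $\Lambda$ is admissible.

Assume (2). If $\Lambda$ is a forest, it is admissible by Corollary~\ref{cor:forest}. Otherwise it is obtained by adding free points to $\Delta(3,3,4)$ or to its restriction $\Delta(3,3,3)$. It is then admissible by Proposition~\ref{prop:334} and Lemma~\ref{lem:glue}.

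If (2) fails, then $\Lambda$ has a restriction $\Lambda_0$ which is either a five-point line or $\Delta(3,4,4)$. Neither is admissible, by Corollary~\ref{cor:forest} and Proposition~\ref{prop:344}. Hence $\Lambda$ is not admissible.

Finally, recall that the half-plane property is closed under minors. By Theorem~\ref{thm:criterion} there is therefore an $m_0$ such that $M(\Lambda_0,m_0)$ lacks the property for both choices of $\Lambda_0$. If $M$ violates (2) and has at least $m_0$ free points, then one of these two matroids is a restriction of $M$, so $M$ lacks the property as well. \qed

\section{Computing the threshold for one line}\label{sec:line}

For a single line we can say exactly how many free points are allowed. We use the Grace--Walsh--Szeg\H{o} theorem, in the following form (see \cite[Section 2]{COSW}). If $P$ is a symmetric complex polynomial of degree at most one in each variable and $w_1,\dots,w_k\in\HH$, then $P(w_1,\dots,w_k)=P(w,\dots,w)$ for some $w\in\HH$.

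\subsection{Proof of Theorem~\ref{thm:line}}
The matroid $M_{n,m}$ is transversal by Lemma~\ref{lem:transversal}. Give the value $a$ to the points of the line and the value $d$ to the free points. The basis polynomial becomes
\begin{align*}
g(a,d)&=\binom n2 m\,a^2d+n\binom m2 ad^2+\binom m3 d^3\\
&=\frac{md}{6}\Big(3n(n-1)a^2+3n(m-1)ad+(m-1)(m-2)d^2\Big).
\end{align*}
Applying the Grace--Walsh--Szeg\H{o} theorem to each of the two groups of variables, we see that $M_{n,m}$ has the half-plane property if and only if $g$ has no zero in $\HH^2$.

The discriminant of the quadratic factor is
\[ 3n(m-1)\big(12-(n-4)(m-5)\big). \]
It is nonnegative if and only if $(n-4)(m-5)\le 12$; for $m=1$ both conditions hold. When it is nonnegative, $g$ is a product of nonzero linear forms with nonnegative coefficients, and so has no zero in $\HH^2$. When it is negative, $g(\zeta,1)=0$ for some $\zeta\in\HH$. Choosing $d\in\HH$ of small enough argument, we obtain a zero $(\zeta d,d)$ of $g$ in $\HH^2$. \qed

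\subsection{Examples}
For $M_{8,9}$ the polynomial above is
\[ g(a,d)=12d\,(21a^2+24ad+7d^2), \]
and its quadratic factor has discriminant $-12$. This is one of seven minimal examples in the family.

\begin{corollary}
The matroid $M_{n,m}$ is an excluded minor for the half-plane property if and only if $(n,m)$ is one of
\[ (5,18),\ (6,12),\ (7,10),\ (8,9),\ (9,8),\ (11,7),\ (17,6). \]
\end{corollary}

\begin{proof}
These are the coordinatewise minimal pairs with $(n-4)(m-5)>12$. For any pair satisfying this inequality, deleting a point of $M_{n,m}$ gives $M_{n-1,m}$ or $M_{n,m-1}$. Contracting a point gives a matroid of rank two, which has the half-plane property by \cite{COSW}. The claim follows from Theorem~\ref{thm:line}.
\end{proof}

\section{Matroids with few free points}\label{sec:questions}

Condition (2) of Theorem~\ref{thm:main} is not necessary for the half-plane property of $M$ itself. For instance, $M_{n,5}$ has the property for every $n$. By Lemma~\ref{lem:transversal}, a simple transversal matroid of rank three is determined by the way its lines meet and by at most four nonnegative integers: the number of free points and, for each line, the number of points lying on that line alone. Dickson's lemma then shows that only finitely many of these matroids are excluded minors for the half-plane property.

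\begin{question}
What is the full list of rank three transversal matroids which are excluded minors for the half-plane property?
\end{question}

By Theorem~\ref{thm:main}, the list contains a matroid whose lines have at most four points, so it is not exhausted by the seven examples above.

\begin{question}
Does every transversal matroid of rank three with at most $16$ elements have the half-plane property?
\end{question}

\end{document}
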